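\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Smooth and strictly convex higher duals]{Smooth and strictly convex higher duals of separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separable Banach space can be renormed so that its $n$-th dual is smooth if and only if it can be renormed so that its $(n+1)$-th dual is strictly convex, and we characterize the spaces where this is possible. Every space with separable bidual has an equivalent norm with strictly convex third dual, and so does a space failing the point of continuity property. On the other hand, there is a space $X$ with separable dual and $X^{**}/X$ isomorphic to a Hilbert space which has no equivalent norm with smooth bidual. We also characterize the separable spaces which can be renormed to have a uniformly G\^ateaux smooth bidual.
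\end{abstract}

\maketitle

\section{Introduction}

Recall that a Banach space is smooth if each norm one vector has a unique supporting functional, and strictly convex if its unit sphere contains no segments. A space with strictly convex dual is smooth. The converse fails even up to renorming: Talagrand \cite{T} proved that $C[0,\omega_1]$ has an equivalent smooth norm, but no equivalent norm with strictly convex dual. Every separable space can be renormed to have a strictly convex dual, but smoothness of its higher duals is a real restriction. For a non-reflexive space $X$, the fourth dual is never strictly convex \cite{Dx} and the third dual is never smooth \cite[p.~33]{D1}. Singer \cite{Si} asked whether $X^{**}$ can be smooth. Smith showed that every separable quasi-reflexive space of order one has an equivalent norm with smooth bidual \cite{S1}, and that the James space $J$ has one with strictly convex third dual \cite{S2}. H\'ajek \cite{Ha} renormed $J$ so that its bidual is uniformly G\^ateaux smooth. He also proved that the James tree space $JT$, unlike Hagler's space, has an equivalent norm with strictly convex bidual.

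These examples leave two general problems, for which we know of no earlier solution. Which separable spaces have an equivalent norm with smooth dual, or with smooth bidual? And can smoothness of one of these duals always be improved to strict convexity of the next one? The duals involved may be non-separable, and the new norm has to come from the original space.

The purpose of this paper is to solve both problems. Theorems \ref{second} and \ref{third} give the characterizations, and corollary \ref{all} answers the second question in the affirmative. It follows that $X$ can be renormed to have a strictly convex third dual whenever $X^{**}/X$ is separable. The same holds for the preduals $B$ and $B_\infty$ of the tree spaces $JT$ \cite{LS} and $JT_\infty$ \cite{GM}. However, theorem \ref{example} provides a space with separable dual and the same quotient $X^{**}/X$ as $B$, whose bidual has an equivalent Fr\'echet smooth norm and no smooth dual norm. Finally, theorem \ref{uniform} determines the separable spaces to which H\'ajek's result on $J$ extends.

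Let us fix the terminology. All spaces are real, $B_X$ is the closed unit ball of $X$, and $X^{***}=X^*\oplus X^\perp$ is the canonical decomposition. For the basic facts on renorming and on convex functions we refer to \cite{DGZ}. If $Y$ is a Banach space and $M\subset Y^*$ is non-empty and bounded, we put
$$h_M(w)=\sup\{w(f):f\in M\}\qquad (w\in Y^{**}).$$
A family of such sets {\it distinguishes} the points of $E\subset Y^{**}$ if, whenever $v,w\in E$ and $v\ne w$, some member $M$ of the family satisfies $h_M(v)\neq h_M(w)$. For $M$ convex and $w^*$-compact, $y\in Y$ and $r\in\Q$, let $M(y,r)$ be the $w^*$-closure of $\{f\in M:f(y)>r\}$. This set is convex and $w^*$-compact, and
\begin{equation}\label{slices}
h_M(w+y)=\sup\{r+h_{M(y,r)}(w):r\in\Q,\ M(y,r)\neq\emptyset\}.
\end{equation}

Three classical theorems will be used.
\begin{enumerate}
\item[i)] (Odell and Rosenthal \cite{OR}) If $Y$ is separable and does not contain $\ell_1$, each element of $Y^{**}$ is the $w^*$-limit of a sequence in $Y$.
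\item[ii)] (Haydon \cite{H}) If $Y$ does not contain $\ell_1$, each convex $w^*$-compact subset of $Y^*$ is the norm closed convex hull of its extreme points. By Milman's theorem, the $w^*$-closed and the norm closed convex hulls of a $w^*$-compact subset of $Y^*$ then coincide.
\item[iii)] (Rainwater, see \cite{D2}) A bounded sequence in $Y$ which converges at each extreme point of $B_{Y^*}$ is weakly Cauchy.
\end{enumerate}

Our strictly convex norms are obtained by the usual sum of squares. We include the argument, since we need to know that the result is a bidual norm.

\begin{lemma}\label{sum}
Let $Y$ be a Banach space and let $\{M_n\}_{n\geq1}$ be convex $w^*$-compact subsets of $Y^*$ which distinguish the points of $Y^{**}$. For every $\eps>0$ there is a norm $|\cdot|$ on $Y$ with strictly convex bidual such that $\|\cdot\|\le|\cdot|\le(1+\eps)\|\cdot\|$. If $Y=X^*$ and $M_n\cap X$ is $w^*$-dense in $M_n$ for all $n$, then $|\cdot|$ can be taken to be a dual norm.
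\end{lemma}

\begin{proof}
Take $r_n>0$ with $M_n\subset r_nB_{Y^*}$. Put $K_0=B_{Y^*}$ and $K_{\pm n}=\pm c_n(M_n+r_nB_{Y^*})$, where $c_n>0$ is so small that $K_n\subset\eps2^{-n}B_{Y^*}$. All these sets contain $0$. The set
$$K=\Big\{\sum_{j\in\mathbb Z}a_jf_j:\ f_j\in K_j,\ a_j\ge0,\ \sum_ja_j^2\le1\Big\}$$
is convex and symmetric. The series converge uniformly in norm, so $K$ is a continuous image of a compact space and hence $w^*$-compact. Moreover,
$$\|w\|\le h_K(w)=\Big(\sum_jh_{K_j}(w)^2\Big)^{1/2}\le(1+\eps)\|w\|\qquad(w\in Y^{**}).$$
Thus $K$ is the dual ball of the norm $|y|=h_K(y)$ on $Y$, and $h_K$ is its bidual norm.

Suppose that $h_K(v)=h_K(w)=h_K(\frac{v+w}2)$. The functions $h_{K_j}$ are non-negative and convex, so strict convexity of $\ell_2$ gives $h_{K_j}(v)=h_{K_j}(w)$ for all $j$. Then $\|v\|=\|w\|$ and $h_{M_n}(v)=h_{M_n}(w)$ for all $n$, whence $v=w$.

Under the additional hypothesis each $h_{K_j}$ is $w^*$-lower semicontinuous on $X^*$. The same is then true of $|\cdot|$, which is therefore a dual norm.
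\end{proof}

\section{Main results}

We deal first with smooth duals. The results on biduals will be derived from this case.

\begin{theorem}\label{second}
For a separable Banach space $Y$, the following are equivalent:
\begin{enumerate}
\item[i)] $Y$ has an equivalent norm with smooth dual.
\item[ii)] $Y$ has an equivalent norm such that $v=w$ whenever $v,w\in Y^{**}$ and $\|v+y\|=\|w+y\|$ for all $y\in Y$.
\item[iii)] Countably many convex $w^*$-compact subsets of $Y^*$ distinguish the points of $Y^{**}$.
\item[iv)] $Y$ has an equivalent norm with strictly convex bidual.
\end{enumerate}
\end{theorem}

Smoothness of $Y^*$ only gives information about the norm attaining elements of $Y^{**}$. The main step is to show that we can reach these elements by perturbations taken from $Y$, rather than from $Y^{**}$ as in the Bishop--Phelps theorem. The functions $y\mapsto\|w+y\|$ were related to copies of $\ell_1$ and to the first Baire class by Maurey \cite{M} and Godefroy \cite{G}. The next statement is also close to the theorem of Saab and Saab \cite{SS} on $w^*$-slices where an element of the bidual has small oscillation.

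\begin{proposition}\label{attain}
Let $Y$ be a Banach space and let $w\in Y^{**}$ be the $w^*$-limit of a sequence $\{y_k\}$ in $Y$. Then $w+y$ attains its norm on $B_{Y^*}$ for all $y$ in a dense $G_\delta$ subset of $Y$.
\end{proposition}

\begin{proof}
The function $\tau(y)=\|w+y\|$ is convex and $1$-Lipschitz on $Y$. For each $y$ select a subgradient $g_y\in B_{Y^*}$ of $\tau$ at $y$. Given $m\geq1$, the convex $w^*$-compact sets
$$C_{m,N,c}=\{f\in B_{Y^*}:|f(y_k)-c|\le1/m\ \text{ for all }k\ge N\}\qquad(N\geq1,\ c\in\Q)$$
cover $B_{Y^*}$, and $|w-c|\le 1/m$ on $C_{m,N,c}$. Let $F_{m,N,c}$ be the closure of $\{y:g_y\in C_{m,N,c}\}$. By Baire's theorem, $U_m=\bigcup_{N,c}\operatorname{int}F_{m,N,c}$ is open and dense in $Y$.

Fix $y\in\bigcap_mU_m$. Choose $f_n\in B_{Y^*}$ with $\alpha_n=\tau(y)-(w+y)(f_n)\to0$, and let $f$ be a $w^*$-cluster point of $\{f_n\}$. Given $m$, there are $N$, $c$ and $\eta>0$ such that $y+\eta B_Y\subset F_{m,N,c}$. Write $C=C_{m,N,c}$. If $g_{y+z}\in C$, then
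$$\tau(y+z)-\tau(y)\le g_{y+z}(z)\le h_C(z).$$
By continuity, $\tau(y+z)-\tau(y)\le h_C(z)$ whenever $\|z\|\le\eta$. For these $z$,
$$f_n(z)=(w+y+z)(f_n)-(w+y)(f_n)\le h_C(z)+\alpha_n.$$
Taking $\|z\|=\eta$ and using homogeneity, we get $f_n(z)\le h_C(z)+\alpha_n\|z\|/\eta$ for all $z\in Y$. The separation theorem yields
$$f_n\in C+(\alpha_n/\eta)B_{Y^*}.$$
It follows that $f\in C$ and $\limsup_n|w(f_n)-w(f)|\le2/m$.

As $m$ is arbitrary, $w(f_n)\to w(f)$, and so $f_n(y)\to\tau(y)-w(f)$. Since $f(y)$ is a cluster point of $\{f_n(y)\}$, we conclude that $(w+y)(f)=\tau(y)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{second}]
We may assume that $Y\neq\{0\}$.

i)$\Rightarrow$ii). Suppose that $Y^*$ is smooth. We show that this same norm satisfies ii). The space $Y^*$ has the cardinality $\mathfrak c$ of the continuum. By smoothness there are only $\mathfrak c$ norm attaining elements in $Y^{**}$, so $Y^{**}$ has cardinality $\mathfrak c$ by the Bishop--Phelps theorem. As $\ell_1^{**}$ has cardinality $2^{\mathfrak c}$, the space $Y$ does not contain $\ell_1$. By the Odell--Rosenthal theorem, proposition \ref{attain} applies to every element of $Y^{**}$.

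Let $v,w\in Y^{**}$ satisfy $\|v+y\|=\|w+y\|$ for all $y\in Y$, and call this number $\tau(y)$. By Mazur's theorem, $\tau$ is G\^ateaux differentiable on a dense $G_\delta$ subset of $Y$. Also, $\tau$ has at most one zero. Hence there is a point of differentiability $y$ such that $\tau(y)>0$ and both $v+y$ and $w+y$ attain their norms. If either of them attains its norm at $f\in B_{Y^*}$, then $\tau(y+z)\ge\tau(y)+f(z)$ for all $z\in Y$, which forces $f=\tau'(y)$. So $(v+y)/\tau(y)$ and $(w+y)/\tau(y)$ support $B_{Y^*}$ at the same point. By smoothness, $v=w$.

ii)$\Rightarrow$iii). Let $M$ be the dual ball of the norm in ii). By (\ref{slices}), the non-empty sets $M(y,r)$, with $r\in\Q$ and $y$ in a countable dense subset of $Y$, distinguish the points of $Y^{**}$.

The implication iii)$\Rightarrow$iv) is lemma \ref{sum}, and iv)$\Rightarrow$i) is clear.
\end{proof}

If $Y=X^*$, the norm given by theorem \ref{second} need not come from $X$. The next lemma removes this difficulty. The convex hull of a $w^*$-convergent sequence is used in a similar way in \cite[Proposition 2.8]{HOR}.

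\begin{lemma}\label{lift}
Let $X^*$ be separable and let $M\subset X^{**}$ be convex and $w^*$-compact, with $0\in M$. There is a convex $w^*$-compact set $\widetilde M$ such that $M\subset\widetilde M\subset M+X$ and $\widetilde M\cap X$ is $w^*$-dense in $\widetilde M$.
\end{lemma}

\begin{proof}
Let $M\subset RB_{X^{**}}$ and let $\rho$ be a metric for the $w^*$-topology of this ball. Take a sequence $\{z_k\}$ in $M$ which clusters at every point of $M$. By Goldstine's theorem there are $x_k\in RB_X$ with $\rho(x_k,z_k)\to0$. The $w^*$-closure of $\{x_k\}$ is $L=M\cup\{x_k:k\geq1\}$. Let $\widetilde M$ be the $w^*$-closed convex hull of $\{x_k\}$.

Only the inclusion $\widetilde M\subset M+X$ needs proof. Each $z\in\widetilde M$ is the barycenter of a probability measure on $L$. The part of this measure carried by the countable set $L\setminus M$ contributes an absolutely convergent series in $X$. The part carried by $M$ contributes an element of $[0,1]M=M$.
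\end{proof}

\begin{theorem}\label{third}
For a separable Banach space $X$, the following are equivalent:
\begin{enumerate}
\item[i)] $X$ has an equivalent norm with smooth bidual.
\item[ii)] $X^*$ is separable and has an equivalent norm, not necessarily a dual one, with smooth dual.
\item[iii)] $X^*$ is separable and countably many convex $w^*$-compact subsets of $X^{**}$ distinguish the points of $X^\perp$.
\item[iv)] $X$ has an equivalent norm with strictly convex third dual.
\end{enumerate}
\end{theorem}

\begin{proof}
For i)$\Rightarrow$ii) we only need the well-known fact that $X^*$ is separable. Indeed, if $X^{**}$ is smooth, its duality map is norm-to-$w^*$ continuous on the unit sphere, so that of $X$ is norm-to-weak continuous. The range of the latter is then separable, and it is dense in the unit sphere of $X^*$ by the Bishop--Phelps theorem. The implication ii)$\Rightarrow$iii) follows from theorem \ref{second} with $Y=X^*$, and iv)$\Rightarrow$i) is clear.

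iii)$\Rightarrow$iv). Let $\{M_n\}$ be as in iii). Replacing this family by $B_{X^{**}}$ and the sets $M_n+r_nB_{X^{**}}$, with $r_n$ large, we may assume that $0\in M_n$ for all $n$. The sets $\widetilde M_n$ from lemma \ref{lift} satisfy $h_{\widetilde M_n}=h_{M_n}$ on $X^\perp$. Consider the countable family formed by the singletons $\{x\}$ and the non-empty sets $\widetilde M_n(g,r)$, where $r\in\Q$ and $x$, $g$ run through countable dense subsets of $X$, $X^*$. Each member is the $w^*$-closure of its intersection with $X$. By lemma \ref{sum}, it suffices to show that this family distinguishes the points of $X^{***}$.

Suppose that it does not distinguish $v$ from $w$. The singletons show that $v$ and $w$ have the same restriction $f\in X^*$ to $X$. By (\ref{slices}) and continuity, $h_{\widetilde M_n}(v+g)=h_{\widetilde M_n}(w+g)$ for all $n$ and all $g\in X^*$. Take $g=-f$. As $v-f$ and $w-f$ belong to $X^\perp$, we get $h_{M_n}(v-f)=h_{M_n}(w-f)$ for all $n$. Hence $v=w$.
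\end{proof}

\begin{corollary}\label{all}
Let $X$ be a separable Banach space and $n\ge0$. Then $X$ has an equivalent norm with smooth $n$-th dual if and only if it has an equivalent norm with strictly convex $(n+1)$-th dual.
\end{corollary}

\begin{proof}
A separable space has an equivalent strictly convex norm with strictly convex dual \cite[Chapter II]{DGZ}. This covers $n=0$. It also covers $n\ge3$, where either condition forces $X$ to be reflexive. The other two cases are theorems \ref{second} and \ref{third}.
\end{proof}

The next consequence contains both results of Smith quoted in the introduction.

\begin{corollary}\label{sep}
If $X^{**}/X$ is separable, then $X$ has an equivalent norm with strictly convex third dual. In particular, this holds for all quasi-reflexive spaces.
\end{corollary}

\begin{proof}
If $X^{**}$ is separable, then so is $X^*$, and the singletons of a countable dense subset of $X^{**}$ satisfy iii) of theorem \ref{third}. In general, Valdivia \cite{V} proved that a space with $X^{**}/X$ separable is the direct sum of a reflexive space and a space with separable bidual. A reflexive space has an equivalent norm with strictly convex dual \cite[Chapter VII]{DGZ}, and we take the $\ell_2$-sum of the two norms.
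\end{proof}

We turn to spaces with $X^{**}/X$ non-separable. Let $T=\{t_1,t_2,\ldots\}$ be a countably infinite set. By an interval of $T$ we mean an interval for this enumeration, possibly empty or infinite. Let $\cA$ be a family of infinite subsets of $T$ with pairwise finite intersections, and let $\cS$ be a family of subsets of $T$ such that:
\begin{enumerate}
\item[a)] $\cS$ is closed in $\{0,1\}^T$ and contains $\cA$ and the singletons.
\item[b)] $S\cap I\in\cS$ whenever $S\in\cS$ and $I$ is an interval.
\item[c)] Each infinite $S\in\cS$ differs by a finite set from the union of one or two members of $\cA$.
\end{enumerate}
For $y\in c_{00}(T)$ write $\one_S(y)=\sum_{t\in S}y(t)$. Let $Y_\cS$ be the completion of $c_{00}(T)$ under the norm
$$\|y\|=\sup\Big\{\Big(\sum_i\one_{S_i}(y)^2\Big)^{1/2}:S_i\in\cS\text{ pairwise disjoint}\Big\}.$$
By b), $\sum_k\|y|_{I_k}\|^2\le\|y\|^2$ for disjoint intervals $I_k$. So the unit vectors $\{e_t\}$ form a normalized, monotone and boundedly complete basis. Hence $Y_\cS=X_\cS^*$, where $X_\cS$ is the closed span of the coordinate functionals, and these form a shrinking basis of $X_\cS$ \cite[Proposition 1.b.4]{LT}. The following description of $X_\cS^{**}$ is modelled on those in \cite{LS} and \cite{GM}.

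\begin{proposition}\label{tree}
Put $X=X_\cS$ and $Y=Y_\cS$. Then $X^{**}$ is the closed span of $X\cup\{\one_A:A\in\cA\}$, the classes of the $\one_A$ in $X^{**}/X$ are equivalent to the unit vector basis of $\ell_2(\cA)$, and $Y$ does not contain $\ell_1$. For each $A\in\cA$, the sequence $\{e_t\}_{t\in A}$ converges in the $w^*$-topology of $Y^{**}$ to some $u_A\in X^\perp$, with $u_A(\one_{A'})=\delta_{A,A'}$ for $A'\in\cA$.
\end{proposition}

\begin{proof}
Let $D\subset B_{Y^*}$ consist of the sums $\sum_{i\geq1}\lambda_i\one_{S_i}$, with $S_i\in\cS$ pairwise disjoint and $\sum_i\lambda_i^2\le1$. These series converge in norm. We claim that $D$ is $w^*$-compact. Given a sequence in $D$, write its terms with $|\lambda_i|$ non-increasing, so that $|\lambda_i|\le i^{-1/2}$. Pass to a subsequence along which each $\lambda_i$ and each $S_i$ converges. The limit sets are disjoint members of $\cS$. At any coordinate the terms with $i\ge k$ contribute at most $k^{-1/2}$, so the subsequence converges coordinatewise to an element of $D$. This proves the claim. As $D$ is symmetric and $1$-norming, its $w^*$-closed convex hull is $B_{Y^*}$, and it contains the extreme points of $B_{Y^*}$.

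Next we show that each bounded sequence $\{y_n\}$ in $Y$ has a weakly Cauchy subsequence. Since $Y=X^*$, after passing to a subsequence, translating and scaling, we may assume that $y_n\to0$ coordinatewise and $\|y_n\|\le1$. Fix $\eps>0$. Suppose that $A_1,\ldots,A_k\in\cA$ are distinct and that $|\one_{A_j}(y_n)|>\eps$ for all $j\le k$ along a subsequence. Suitable tails of the $A_j$ are disjoint members of $\cS$, so $k\eps^2\le1$. Hence, after finitely many extractions, $\limsup_n|\one_A(y_n)|\le\eps$ for all but finitely many $A\in\cA$. A diagonal argument gives a subsequence with $\one_A(y_n)\to0$ for all but countably many $A$, and then one for which $\one_A(y_n)$ converges for every $A\in\cA$. By c), this subsequence converges at each point of $D$. It is weakly Cauchy by Rainwater's theorem.

Thus $Y$ does not contain $\ell_1$, and $B_{Y^*}$ is the norm closed convex hull of $D$ by Haydon's theorem. By c), $X\cup\{\one_A:A\in\cA\}$ spans a dense subspace of $Y^*$. The assertion about $u_A$ follows by evaluating the $e_t$ on this set.

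Finally, let $A_1,\ldots,A_k\in\cA$ be distinct and $a\in\mathbb R^k$. For disjoint $S_i\in\cS$, the matrix $(u_{A_j}(\one_{S_i}))$ has entries $0$ and $1$, with at most one $1$ for each $j$ and at most two for each $i$. Therefore $\|\sum_ja_ju_{A_j}\|\le\sqrt2\|a\|_2$. Using this functional for the lower estimate and disjoint tails for the upper one, we obtain
$$2^{-1/2}\|a\|_2\le\operatorname{dist}\Big(\sum_ja_j\one_{A_j},X\Big)\le\|a\|_2.$$
This completes the proof.
\end{proof}

From now on $\N=\{0,1,2,\ldots\}$, and trees are enumerated so that each node comes after its predecessors. Let $T$ be the dyadic tree or $\N^{<\N}$, let $\cA$ be the set of its branches, and let $\cS$ be the set of its segments, finite or infinite. Then a), b) and c) hold, and $X_\cS$ is $B$ or $B_\infty$, respectively. The space $B_\infty$ fails the point of continuity property \cite{GM}, that is, it has a non-empty closed bounded subset on which the identity is nowhere weak-to-norm continuous.

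\begin{corollary}\label{B}
The spaces $B$ and $B_\infty$ have equivalent norms with strictly convex third dual. In particular, a space with smooth bidual may fail the point of continuity property.
\end{corollary}

\begin{proof}
Let $X$ be either space. For $t\in T$, let $M_t$ be the $w^*$-closed convex hull of the $w^*$-compact set $\{\one_S:t\in S\in\cS\}$. If $u\in X^\perp$, Haydon's theorem gives
$$h_{M_t}(u)=\sup\big(\{0\}\cup\{u(\one_A):t\in A\in\cA\}\big).$$
By proposition \ref{tree}, the family $(u(\one_A))_{A\in\cA}$ lies in $\ell_2(\cA)$ and determines $u$. Thus, as $t$ runs along a branch $A$, the numbers $h_{\pm M_t}(u)$ converge to $\max\{0,\pm u(\one_A)\}$. So the sets $\pm M_t$ distinguish the points of $X^\perp$, and theorem \ref{third} applies.
\end{proof}

We now split each branch into two pieces, in such a way that no finite part of the branch has to decide the piece to which a node belongs. The quotient $X^{**}/X$ remains the same, but the conclusion of corollary \ref{B} is lost.

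\begin{theorem}\label{example}
There is a Banach space $X$ with a shrinking basis such that $X^{**}/X$ is isomorphic to $\ell_2(\mathfrak c)$ and $X^{**}$ has an equivalent Fr\'echet smooth norm, but no equivalent norm on $X^*$ has a smooth dual. In particular, no equivalent norm on $X$ has a smooth bidual.
\end{theorem}

\begin{proof}
Let $T=\N^{<\N}$. For $\gamma\in\N^\N$, $n\in\N$ and $i\in\{0,1\}$, put $\gamma|n=(\gamma(0),\ldots,\gamma(n-1))$ and
$$\ell_\gamma(n)=\min_{m\ge n}\gamma(m),\qquad A^i_\gamma=\{\gamma|n:\ell_\gamma(n)\equiv i\ (\mathrm{mod}\ 2)\}.$$
Let $\cA$ consist of those sets $A_\gamma^i$ which are infinite. There are $\mathfrak c$ of them, and their pairwise intersections are finite. Let $\cS$ be the closure in $\{0,1\}^T$ of the family of all sets $A^i_\gamma\cap I$, with $I$ an interval. Properties a) and b) are immediate.

To check c), let $S=\lim_jA^i_{\gamma_j}\cap I_j$ be infinite; we may assume that $i$ does not depend on $j$. Then $S$ is a chain, so it lies in the branch of a unique $\gamma\in\N^\N$, and $\gamma_j\to\gamma$ pointwise. As $\ell_{\gamma_j}(n)\le\gamma_j(n)$, we may assume that $\ell(n)=\lim_j\ell_{\gamma_j}(n)$ exists in $\N$ for every $n$. The function $\ell$ is non-decreasing and
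\begin{equation}\label{rec}
\ell(n)=\min\{\gamma(n),\ldots,\gamma(p-1),\ell(p)\}\qquad(n<p).
\end{equation}
If $n$ is large, $\gamma|n$ lies between two elements of $S$, so it belongs to $I_j$ for all large $j$. For such $n$, we have $\gamma|n\in S$ if and only if $\ell(n)\equiv i$ (mod $2$). If $\ell$ is bounded, it is eventually constant, and $S$ differs by a finite set from the whole branch $A_\gamma^0\cup A_\gamma^1$. If $\ell$ is unbounded, letting $p\to\infty$ in (\ref{rec}) gives $\ell=\ell_\gamma$, and $S$ differs by a finite set from $A^i_\gamma$. So c) holds.

Put $X=X_\cS$ and $Y=X^*$. By proposition \ref{tree}, $X^{**}/X$ is isomorphic to $\ell_2(\mathfrak c)$. Hence $X^{***}=Y\oplus X^\perp$ is weakly compactly generated. A space with weakly compactly generated dual has an equivalent Fr\'echet smooth norm \cite{GTWZ}, so $X^{**}$ has one.

Let $|\cdot|$ denote an arbitrary equivalent norm on $Y$, and also its bidual norm. By theorem \ref{second}, it is enough to prove that the latter is not strictly convex. We use successive almost extremal choices, as is customary in such arguments (compare \cite[Section II.7]{DGZ}). Let $\Sigma$ be the set of those $\gamma$ for which both $A_\gamma^0$ and $A_\gamma^1$ are infinite. For $\gamma\in\Sigma$ put $u^i_\gamma=u_{A^i_\gamma}$ and $w_\gamma=(u^0_\gamma+u^1_\gamma)/2$. For $s\in T$ of length $n$ and $k\in\N$, consider the non-empty set
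$$\Sigma(s,k)=\{\gamma\in\Sigma:\gamma|n=s\text{ and }\gamma(m)\ge k\text{ for all }m\ge n\}.$$

We construct nodes $s_k$ of length $n_k$, starting with $s_0=\emptyset$. Given $s_k$, put
$$\rho_k=\inf\{|w_\gamma|:\gamma\in\Sigma(s_k,k)\}+2^{-k}$$
and choose $\gamma_k\in\Sigma(s_k,k)$ with $|w_{\gamma_k}|<\rho_k$. The point $w_{\gamma_k}$ is in the $w^*$-closure of the convex hull of $\{e_{\gamma_k|n}:n\ge n_k\}$. This convex hull contains a vector $y_k$ with $|y_k|<\rho_k$. Otherwise some functional of dual norm one would be at least $\rho_k$ on it, and then also at $w_{\gamma_k}$. Choose $p_k\ge n_k$ so that
$$y_k\in\operatorname{conv}\{e_{\gamma_k|n}:n_k\le n\le p_k\}.$$
Let $s_{k+1}$ be $\gamma_k|p_k$ followed by the entry $k$, so that $n_{k+1}=p_k+1$.

Let $\gamma\in\N^\N$ extend all the $s_k$. Then $\gamma(m)\ge k$ for $m\ge n_k$, and $\gamma(p_k)=k$. Consequently,
$$\ell_\gamma(n)=k\quad\text{and}\quad\gamma|n=\gamma_k|n\qquad(n_k\le n\le p_k).$$
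Hence $\gamma\in\Sigma(s_k,k)$ for every $k$, which gives $|y_k|<|w_\gamma|+2^{-k}$. Moreover, if $k\equiv i$ (mod $2$), then $y_k$ is a convex combination of vectors $e_t$ with $t\in A_\gamma^i$ of length at least $k$. So $y_{2j+i}\to u^i_\gamma$ in the $w^*$-topology, and $|u^i_\gamma|\le|w_\gamma|$ for $i=0,1$. As $w_\gamma$ is the midpoint of the distinct points $u_\gamma^0$ and $u^1_\gamma$, the bidual norm is not strictly convex.
\end{proof}

It remains to consider the uniform version of the problem. The space $X^{**}$ is uniformly G\^ateaux smooth if and only if $X^*$ is weakly uniformly rotund (WUR). This means that $f_n-g_n\to0$ weakly whenever $\|f_n\|=\|g_n\|=1$ and $\|f_n+g_n\|\to2$. Writing
$$\Delta_\varphi(f,g)=\tfrac12\varphi(f)+\tfrac12\varphi(g)-\varphi\big(\tfrac{f+g}2\big),$$
it is the same to ask that $f_n-g_n\to0$ weakly for all bounded sequences with $\Delta_{\|\cdot\|^2}(f_n,g_n)\to0$ (see \cite[Section II.6]{DGZ}). For a compact metric space $K$, Haydon, Odell and Rosenthal \cite{HOR} denote by $B_{1/2}(K)$ the uniform closure of the differences of bounded lower semicontinuous functions on $K$.

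\begin{theorem}\label{uniform}
Let $X$ be a separable Banach space and $K=(B_{X^*},w^*)$. Then $X$ has an equivalent norm with uniformly G\^ateaux smooth bidual if and only if $X^{**}$ is separable and $z|_K\in B_{1/2}(K)$ for every $z\in X^{**}$.
\end{theorem}

\begin{proof}
The second condition does not depend on the equivalent norm, by restriction and homogeneity. So, for the necessity, assume that $X^*$ is WUR. Then $X^*$ is separable by theorem \ref{third}. Every WUR space is Asplund \cite{Ha}, so $X^{**}$ is separable.

Fix $z\in B_{X^{**}}$ and $\eps>0$. There is $\delta>0$ such that $\Delta_{\|\cdot\|^2}(f,g)\ge\delta$ whenever $f,g\in K$ and $|z(f-g)|>\eps$. Thus
$$|z(f-g)|\le\eps+\tfrac2\delta\,\Delta_{\|\cdot\|^2}(f,g)\qquad(f,g\in K).$$
If $f_n\to f$ in $K$, then $\liminf_n\|(f_n+f)/2\|\ge\|f\|$, and so
$$z(f)-z(f_n)\le\eps+\tfrac1\delta(\|f_n\|^2-\|f\|^2)+o(1).$$
In other words, $\psi=z+\|\cdot\|^2/\delta$ satisfies $\psi(f)\le\liminf_n\psi(f_n)+\eps$. Hence $\psi$ is within $\eps$ of its lower semicontinuous envelope $\psi_*$ on $K$, and $z$ is within $\eps$ of $\psi_*-\|\cdot\|^2/\delta$. This proves that $z|_K\in B_{1/2}(K)$.

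For the converse, fix again $z\in B_{X^{**}}$ and $\eps>0$. We claim that there is a bounded, convex, lower semicontinuous function $\varphi$ on $K$ with
\begin{equation}\label{gain}
\Delta_\varphi(f,g)\ge\tfrac14\,z(f-g)^2-4\eps\qquad(f,g\in K).
\end{equation}
Take bounded lower semicontinuous functions $a,b$ on $K$ with $|a-b-z|\le\eps$. Let $\check a(f)$ be the minimum of $\int a\,d\mu$ over the probability measures $\mu$ on $K$ with barycenter $f$, and define $\check b$ likewise. These functions are bounded and convex. They are lower semicontinuous by compactness of the set of probability measures. Since $X^*$ is separable, $z$ is the $w^*$-limit of a sequence in $B_X$, so $\int z\,d\mu=z(f)$ for all such $\mu$ by dominated convergence. Therefore $|\check a-\check b-z|\le\eps$. Put
$$\varphi=\sup_{|t|\le1}\big((2+2t)\check a+(2-2t)\check b-t^2\big).$$
This function is bounded, convex and lower semicontinuous. As $z^2=\sup_{|t|\le1}(2tz-t^2)$ on $K$, we have $|\varphi-z^2-2(\check a+\check b)|\le2\eps$. Now (\ref{gain}) follows from the convexity of $\check a+\check b$.

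Let $\{\varphi_j\}$ list the functions obtained when $z$ runs through a countable dense subset of $B_{X^{**}}$ and $\eps$ through the numbers $1/m$. Define
$$\Phi(f)=4\|f\|^2+\sum_jc_j\big(\varphi_j(f)+\varphi_j(-f)-2\varphi_j(0)\big)\qquad(f\in K),$$
with $c_j>0$ chosen so that the series converges uniformly and its sum is at most $1$. All the terms are non-negative, even, convex and lower semicontinuous, and $4\|f\|^2\le\Phi(f)\le5\|f\|$. Hence $W=\{f\in K:\Phi(f)\le1\}$ satisfies $\frac15K\subset W\subset\frac12K$, and it is the unit ball of an equivalent dual norm $|\cdot|$. Being convex and bounded on $K$, the function $\Phi$ is norm Lipschitz on $\frac34K$. In particular, $\Phi=1$ on the new unit sphere.

Let $|f_n|=|g_n|=1$ and $|f_n+g_n|\to2$. The Lipschitz property gives $\Phi(\frac{f_n+g_n}2)\to1$, that is, $\Delta_\Phi(f_n,g_n)\to0$. Then $\Delta_{\varphi_j}(f_n,g_n)\to0$ for every $j$. By (\ref{gain}), $z(f_n-g_n)\to0$ for all $z$ in a dense subset of $B_{X^{**}}$. So $|\cdot|$ is WUR.
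\end{proof}

\begin{corollary}
If $X^{**}$ is separable and $X$ has no spreading model equivalent to the unit vector basis of $\ell_1$, then $X$ has an equivalent norm with uniformly G\^ateaux smooth bidual. There is a separable quasi-reflexive space of order one with no such norm.
\end{corollary}

\begin{proof}
By \cite[Theorem B]{HOR}, a bounded sequence in $C(K)$ whose pointwise limit is not in $B_{1/2}(K)$ has a subsequence with an $\ell_1$ spreading model. Each element of $X^{**}$ is the $w^*$-limit of a bounded sequence in $X$, so theorem \ref{uniform} gives the first assertion. By \cite[Propositions 2.3 and 2.8]{HOR}, there is a separable quasi-reflexive space $Q$ of order one such that some element of $Q^{**}$ is not in $B_{1/2}(B_{Q^*})$. Theorem \ref{uniform} then gives the second assertion.
\end{proof}

\begin{remark}
i) Condition iii) in theorems \ref{second} and \ref{third} does not depend on the norm. So lemma \ref{sum} shows that the norms with strictly convex bidual, or with strictly convex third dual, approximate every equivalent norm of a separable space as soon as one of them exists.

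ii) Every separable Banach space is isomorphic to $X^{**}/X$ for some separable $X$ \cite{L}, and by corollary \ref{sep} one can require $X^{***}$ to be strictly convex. Corollary \ref{B} and theorem \ref{example} show that, among spaces with separable dual, the isomorphic type of $X^{**}/X$ does not decide whether such a norm exists.

iii) Proposition \ref{attain} does not need separability, but the proof of theorem \ref{second} does. We do not know whether every non-separable Banach space with smooth dual has an equivalent norm with strictly convex bidual.
\end{remark}

\end{document}
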